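\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Small doubling in $BS(1,2)$]
{A short proof of the $3.5k-4$ theorem\\ in the Baumslag-Solitar group $BS(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords}: Small doubling; sums of dilates; Baumslag-Solitar groups;
ordered groups; extended inverse problems}
\thanks{{\it Mathematics Subject Classification} 2020: Primary 11P70;
Secondary 11B13, 20F60.}

\maketitle

\section{Introduction}

This paper has two aims:

\noindent
a) Giving a short, self-contained proof of the small doubling theorem of
Freiman, Herzog, Longobardi, Maj and Stanchescu for the monoid $BS^+(1,2)$.

\noindent
b) Showing that the same proof covers the whole group $BS(1,2)$.

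\medskip

The group and the monoid in question are
$$BS(1,2)=\langle a,b\mid ab=ba^2\rangle,\qquad
BS^+(1,2)=\{b^ma^x\mid m,x\in\Z,\ m\ge 0\}.$$
We write $S^2=\{st\mid s,t\in S\}$ and $b^ma^A=\{b^ma^x\mid x\in A\}$, and we
call a set {\it non-abelian} if two of its elements do not commute. The main
result of \cite{source} (Theorem 7 there, published in \cite{journal}) is the
following.

\medskip

{\it {\bf (A).} Let $S\subseteq BS^+(1,2)$ be non-abelian and of finite size $k$.
Then $|S^2|\ge 3k-2$. If $|S^2|=3k-2+h<3.5k-4$, then $S=ba^A$, where
$A\subseteq\Z$ lies in an arithmetic progression of size $k+h<1.5k-2$.}
(see Theorem~\ref{t:main}, Section 4)

\medskip

The proof in \cite{source} has two parts. Sets inside one coset of
$\langle a\rangle$ are handled by two theorems on sums of dilates. The remaining
sets are handled by seven lemmas, which lead to an induction on the number of
cosets, with cases according to how many elements lie in each coset. Both parts
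use the theorem of Lev-Smeliansky \cite{LS} and Stanchescu \cite{St} on the sum
of two sets of integers. Singh and Kaur \cite{SK} follow the same scheme in
$BS^+(1,3)$, and we know of no essentially different proof of (A). The bound
$3k-2$ alone is known for non-abelian subsets of every ordered group \cite{FHLM},
and the sets of size at least $4$ attaining it are described in \cite{FHLMPRS}.
Recent work on right-ordered groups \cite{MN} concerns the range $|S^2|\le 3k-3$.

\medskip

Our proof deletes one element at a time instead of one coset at a time. Order
the elements $b^ma^x$ lexicographically, and call $m$ the {\it level} of $b^ma^x$.

\medskip

{\it {\bf (B).} If a finite non-abelian set $S\subseteq BS^+(1,2)$ with $|S|\ge3$
meets at least two levels, then deleting its largest element decreases $|S^2|$ by
at least $4$.} (see Lemma~\ref{l:four}, Section 3)

\medskip

Since $4>3.5$, we may keep deleting until what remains is abelian or lies in one
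level, and at that point we count directly. The numbers of elements in the
individual cosets play no role. Sets in one level are covered by a single
statement about the dilates $r\ast A=\{rx\mid x\in A\}$.

\medskip

{\it {\bf (C).} If $r\ge2$ is an integer, $|A|=k$ and
$|A+r\ast A|=3k-2+h<3.5k-4$, then $r=2$ and $A$ lies in an arithmetic progression
of size $k+h$.} (see Theorem~\ref{t:dilates}, Section 2)

\medskip

The theorems on dilates in \cite{source} reach $4k-4$, which is more than (A)
requires. In the range of (C) an inequality of Olson \cite{Ol} suffices, and we
prove that inequality by a short count. Thus we need neither the
Lev-Smeliansky-Stanchescu theorem, nor Kneser's theorem, nor Freiman's $3k-4$
theorem.

\medskip

Several ingredients come from earlier work. Deleting the largest element is a
standard device in ordered groups, where the square of a non-abelian set is known
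to lose at least $3$ elements (\cite{FHLMPS}; see also
\cite[Proposition 1]{FHLMPRS}). Case 2 of our Lemma~\ref{l:four} and Case 2 of
our Theorem~\ref{t:levels} adapt the arguments of Lemmas 6 and 5 of
\cite{source}, which treat sets with at most one element in each coset. The
splitting of $A$ into residue classes is as in \cite{CSV} and \cite{source}.
Lemma~\ref{l:length} is a weak form of the results of \cite{LS} and \cite{St}, and
it borrows from \cite{LS} the reduction modulo $\max A$. The ``zero or large''
alternative in Lemma~\ref{l:olson} is familiar from Freiman's theorem on doubling
below $3/2$ (see \cite{Fr}). What we add is the validity of (B) for all sets
meeting two levels, the averaging in Lemma~\ref{l:zero}, which produces the
constant $3.5$, and the observation that Olson's inequality is enough for (C).

\medskip

We close this section with the basic facts to be used. For finite non-empty sets
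$A,B\subseteq\Q$,
\begin{equation}\label{e:basic}
|A+B|\ge |A|+|B|-1,
\end{equation}
because $A+\min B$ and $\max A+B$ have just one common element.

Each element of $BS(1,2)$ has a unique normal form $b^ma^x$ with $m\in\Z$ and
$x\in\Z[1/2]$, where $a^{p/2^j}$ stands for $b^ja^pb^{-j}$. The product is
\begin{equation}\label{e:product}
(b^ma^x)(b^na^{x'})=b^{m+n}a^{2^nx+x'}.
\end{equation}
Hence the level $\lambda(b^ma^x)=m$ is additive. Moreover, the lexicographic order
(compare $m$ first, then $x$) is preserved by multiplication on either side.
By \eqref{e:product}, after rescaling if $m<0$,
\begin{equation}\label{e:one}
|(b^ma^A)^2|=|A+2^{|m|}\ast A|.
\end{equation}
Finally, $b^ma^x$ and $b^na^{x'}$ commute exactly when $(2^n-1)x=(2^m-1)x'$. So
if $g=b^na^{x'}$ with $n\ne0$, then the centralizer $C(g)$ consists of those
$b^ma^x$ with $x=c(2^m-1)$, where $c=x'/(2^n-1)$. Any two of them commute, by the
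same criterion. We record this as follows.

\medskip

{\bf Fact Z.} {\it If $\lambda(g)\ne0$, then $C(g)$ is abelian and has at most one
element in each level.}

\section{An extended inverse result for sums of two dilates.}

This section is devoted to (C), which we prove for all $r\ge2$ at once.

\begin{theorem}\label{t:dilates}
Let $r\ge2$ be an integer, let $A\subseteq\Q$ have finite size $k\ge1$, and write
$|A+r\ast A|=3k-2+h$. Then:
\begin{itemize}
\item[(a)] $h\ge0$.
\item[(b)] If $|A+r\ast A|<3.5k-4$, then $r=2$ and $A$ lies in an arithmetic
progression of size $k+h$, whose terms belong to the additive group generated
by $A$.
\end{itemize}
\end{theorem}

We need two lemmas. The first is the abelian case of Olson's inequality.

\begin{lemma}\label{l:olson}
Let $X$ and $B$ be non-empty subsets of a finite abelian group $H$, where
$0\in B$ and $B$ generates $H$. If $|X+B|<|X|+|B|/2$, then $X+B=H$.
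\end{lemma}

\begin{proof}
We show first that the hypotheses force $|X|>|H|/2$. Put $e=|X+B|-|X|$ and
$\nu(g)=|(g+B)\cap X|$ for $g\in H$. Suppose that $\nu(g)>0$, say
$g+\beta\in X$ with $\beta\in B$. Then $g+B$ and $X$ both lie in $X+B-\beta$, so
$$\nu(g)\ge |B|-e>|B|/2>e.$$
For each $\gamma\in B$, at most $e$ elements of $X+\gamma$ lie outside $X$, so
$\nu(g+\gamma)\ge\nu(g)-e>0$. Since $\nu$ is positive on $X$ and $B$ generates the
finite group $H$, the function $\nu$ is positive everywhere, and hence exceeds
$|B|/2$ everywhere. Now $\sum_g\nu(g)=|X||B|$ gives $|X|>|H|/2$.

Suppose that $Y=H\setminus(X+B)$ is non-empty. The set $Y-B$ misses $X$, so
$|Y-B|\le |H|-|X|=|Y|+e$. Thus $Y$ and $-B$ also satisfy the hypotheses, and
$|Y|>|H|/2$. This is impossible, as $X$ and $Y$ are disjoint.
\end{proof}

\begin{lemma}\label{l:length}
Let $A,B\subseteq\Z$ be finite sets with $\min A=\min B=0$, $\gcd(A)=1$ and
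$\max B<\ell=\max A$. Write $|A+B|=|A|+|B|-1+e$. If $2e<|B|-1$, then
$\ell+1\le|A|+e$.
\end{lemma}

\begin{proof}
We have $e\ge0$, so $|B|\ge2$. Suppose that $d=\gcd(B)>1$. Then $A\cap d\Z$ and
$A\setminus d\Z$ are non-empty, and their sums with $B$ are disjoint. By
\eqref{e:basic} we get $|A+B|\ge|A|+2|B|-2$, that is $e\ge|B|-1$, contrary to the
hypothesis. Hence $\gcd(B)=1$.

Let $\bar A$ and $\bar B$ be the images of $A$ and $B$ in $\Z/\ell\Z$. Then
$|\bar A|=|A|-1$, $|\bar B|=|B|$ and $\bar B$ generates $\Z/\ell\Z$. For each
$\beta\in B$, the elements $\beta$ and $\ell+\beta$ of $A+B$ have the same image,
so
$$|\bar A+\bar B|\le|A+B|-|B|=|\bar A|+e.$$
By Lemma~\ref{l:olson} the left-hand side equals $\ell$. Thus $\ell\le|A|-1+e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dilates}]
If $k=1$, then $h=0$ and (b) is vacuous, so let $k\ge2$. Let $d>0$ generate the
cyclic group generated by $A-A$. Replacing $A$ by $(A-\min A)/d$, we may assume
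that $A\subseteq\Z$, $\min A=0$ and $\gcd(A)=1$. Put $\ell=\max A$.

The set $A$ meets $s\ge2$ residue classes modulo $r$. Write the corresponding
parts of $A$ as $x_i+r\ast B_i$ with $\min B_i=0$. Then $\sum|B_i|=k$ and
$\max B_i\le\ell/r<\ell$. Define $e_i\ge0$ by $|A+B_i|=k+|B_i|-1+e_i$. Since
$A+r\ast A$ is the disjoint union of the sets $x_i+r\ast(A+B_i)$, we obtain
$$h=(s-2)(k-1)+e_1+\dots+e_s,$$
which proves (a).

In (b) we have $2h<k-4$. Hence $k>4$, $s=2$ and
$$2e_1+2e_2<k-4<(|B_1|-1)+(|B_2|-1).$$
So Lemma~\ref{l:length} applies to $A$ and one of the sets $B_i$, and it yields
$\ell+1\le k+e_i\le k+h$. Therefore $A\subseteq\{0,1,\dots,k+h-1\}$. Moreover,
one residue class contains at least $k/2$ elements of $A$, so
$$r(k/2-1)\le\ell\le k+h-1<3(k/2-1),$$
and $r=2$.
\end{proof}

\section{A lower bound for subsets of $BS(1,2)$ meeting several levels.}

We turn to sets which do not lie in a single level.

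\begin{theorem}\label{t:levels}
If a non-abelian set $S\subseteq BS(1,2)$ of finite size $k$ meets at least two
levels, then $|S^2|\ge3.5k-4$.
\end{theorem}

{\bf Example} (\cite[Example 1]{source}). For even $k\ge4$, equality holds for
$S=\{1,a,\dots,a^{k-2},b\}$. The levels $0$, $1$ and $2$ contain $2k-3$, $1.5k-2$
and $1$ elements of $S^2$, respectively.

\medskip

Lemma~\ref{l:zero} deals with sets of this shape, and Lemma~\ref{l:four} is the
inductive step.

\begin{lemma}\label{l:zero}
Let $q\ge2$ be an integer and let $M\ne\{0\}$ be a finite non-empty subset of
$\Q$. Then
$$|M+M|+|M\cup q\ast M|\ge3.5|M|-1.5.$$
\end{lemma}

\begin{proof}
After scaling, $M\subseteq\Z$ and $\gcd(M)=1$. Let $E=M\cap q\Z$ and
$F=M\setminus E$, so that $F\ne\emptyset$. The sets $F$ and $q\ast M$ are
disjoint, and hence
$$|M\cup q\ast M|\ge2|M|-|E|.$$
The sets $E+E$ and $E+F$ are disjoint as well, so \eqref{e:basic} gives both
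$$|M+M|\ge2|M|-1\qquad\text{and}\qquad|M+M|\ge|M|+2|E|-2,$$
the latter being trivial if $E=\emptyset$. The average of these two bounds is
$|M+M|\ge1.5|M|+|E|-1.5$. Adding it to the first inequality proves the lemma.
\end{proof}

\begin{lemma}\label{l:four}
Let $S\subseteq BS(1,2)$ be a finite non-abelian set which meets at least two
levels, with $|S|\ge3$. Suppose that $z=\max S$ has positive level, and put
$T=S\setminus\{z\}$. Then $|S^2|\ge|T^2|+4$.
\end{lemma}

\begin{proof}
Call the elements of $S^2\setminus T^2$ {\it new}, and let $y=\max T$. The
products $zy$ and $yz$ lie strictly between $y^2=\max T^2$ and $z^2$. So $z^2$,
$zy$ and $yz$ are new, and they are distinct unless $zy=yz$.

\smallskip

{\bf Case 1:} $\lambda(y)=\lambda(z)$.

Here $zy\ne yz$ by Fact Z, so we have three new elements of level $2\lambda(z)$.
Let $w$ be the largest element of $S$ with $\lambda(w)<\lambda(z)$. If $u,v\in T$
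and $uv$ has level $\lambda(z)+\lambda(w)$, then one factor has level $\lambda(z)$
and the other has level $\lambda(w)$, so
$$uv\le\max(yw,wy)<\max(zw,wz).$$
Thus $\max(zw,wz)$ is a fourth new element.

\smallskip

{\bf Case 2:} $\lambda(y)<\lambda(z)$.

Comparing levels, we see that for $t,u,v\in T$,
\begin{equation}\label{e:above}
uv\in\{zt,tz\}\quad\text{implies}\quad u>t\ \text{ and }\ v>t.
\end{equation}

{\bf Case 2.1:} $zy=yz$. Since $C(z)$ is abelian and $S$ is not, there is a
largest element $w$ in $T\setminus C(z)$. The products $zw$ and $wz$ are distinct
and lie outside $C(z)$. All elements of $T$ above $w$ lie in $C(z)$, so $zw$ and
$wz$ are new by \eqref{e:above}. Together with $z^2,zy\in C(z)$ they make four new
elements.

{\bf Case 2.2:} $zy\ne yz$. Let $w=\max(T\setminus\{y\})$ and write
$\{zw,wz\}=\{p,p'\}$ with $p\le p'$. By \eqref{e:above}, each of $p,p'$ is either
new or equal to $y^2$. Since $p$ is smaller than both $zy$ and $yz$, we are done
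if $p$ is new. So let $p=y^2$. If $zy<yz$, then $zy^2<yzy<y^2z$, and if $zy>yz$,
then the reverse inequalities hold. Hence $z$ does not commute with $p$, and
therefore it does not commute with $w$. Thus $p'\ne p$ and $p'$ is new. Its level
is $2\lambda(y)$, so it differs from $z^2$, $zy$ and $yz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:levels}]
We use induction on $k\ge2$. Replacing $S$ by $S^{-1}$ if necessary, we may assume
that $z=\max S=b^na^x$ has level $n>0$. Put $T=S\setminus\{z\}$, and note that
$4k-5\ge3.5k-4$.

\smallskip

{\bf Case 1:} $T$ lies in one level, say $T=b^ma^M$. This includes $k=2$.

Then $m<n$, so $T^2$, $zT\cup Tz$ and $\{z^2\}$ lie in three different levels. If
$m\ne0$, then \eqref{e:one} and Theorem~\ref{t:dilates}(a) give
$$|S^2|\ge(3|T|-2)+|T|+1=4k-5.$$
If $m=0$, then $M\ne\{0\}$ because $S$ is non-abelian. Moreover,
$zT=b^na^{x+M}$ and $Tz=b^na^{x+2^n\ast M}$, so Lemma~\ref{l:zero} gives
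$$|S^2|=|M+M|+|M\cup2^n\ast M|+1\ge3.5(k-1)-0.5=3.5k-4.$$

{\bf Case 2:} $T$ is abelian and meets at least two levels.

Choose $g\in T$ of non-zero level. Then $T\subseteq C(g)$. By Fact Z, the elements
of $T$ have distinct levels and $z\notin C(g)$. Hence $zT\cup Tz$ is disjoint from
$T^2$, and $|T^2|\ge2|T|-1$ by \eqref{e:basic} applied to the set of levels.

If $zt=t'z$ with $t,t'\in T$, then $\lambda(t)=\lambda(t')$, so $t=t'$ and
$S\subseteq C(t)$. By Fact Z this forces $\lambda(t)=0$, which holds for at most
one $t\in T$. Thus $|zT\cup Tz|\ge2|T|-1$. Counting also the largest product
$z^2$, we get
$$|S^2|\ge2(2|T|-1)+1=4k-5.$$

{\bf Case 3:} $T$ is non-abelian and meets at least two levels.

Lemma~\ref{l:four} and the induction hypothesis give
\[
|S^2|\ge|T^2|+4\ge3.5(k-1)>3.5k-4.\qedhere
\]
\end{proof}

\section{The structure theorem for $BS(1,2)$ and $BS^+(1,2)$.}

Combining the last two sections, we obtain (A) together with its extension to the
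whole group.

\begin{theorem}\label{t:main}
Let $S\subseteq BS(1,2)$ be non-abelian and of finite size $k$. Then
$$|S^2|\ge3k-2.$$
If $|S^2|=3k-2+h<3.5k-4$, then:
\begin{itemize}
\item[(a)] $S=ba^A$ or $S=b^{-1}a^A$ for some $A\subseteq\Z[1/2]$.
\item[(b)] $A$ lies in an arithmetic progression of size $k+h<1.5k-2$.
\item[(c)] If $S\subseteq BS^+(1,2)$, then $S=ba^A$, and both $A$ and the
progression consist of integers.
\end{itemize}
\end{theorem}

\begin{proof}
If $k=2$, say $S=\{y<z\}$, then $y^2$, $yz$, $zy$, $z^2$ are distinct and
$|S^2|=3k-2>3.5k-4$. If $k\ge3$ and $S$ meets at least two levels, then
$|S^2|\ge3.5k-4>3k-3$ by Theorem~\ref{t:levels}. In both cases there is nothing
more to prove.

Otherwise $S=b^ma^A$, and $m\ne0$ because $S$ is non-abelian. By \eqref{e:one},
Theorem~\ref{t:dilates} applies with $r=2^{|m|}$ and gives $|S^2|\ge3k-2$. If
$|S^2|<3.5k-4$, that is $h<0.5k-2$, then it also gives $|m|=1$ and (b). For
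$S\subseteq BS^+(1,2)$ we have $m\ge0$ and $A\subseteq\Z$, which proves (c).
\end{proof}

{\bf Remark.} The group $BS(1,N)=\langle a,b\mid ab=ba^N\rangle$ with $N\ge3$ can
be treated in the same words, with powers of $N$ in place of powers of $2$ and
$\Z[1/N]$ in place of $\Z[1/2]$. Since $N^{|m|}\ne2$, every non-abelian subset of
finite size $k$ then satisfies $|S^2|\ge3.5k-4$. For $BS^+(1,3)$ this sharpens the
bound $3.5k-6$ of \cite{SK}.

\end{document}
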